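\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Prim}{\operatorname{Prim}}

\begin{document}

\title[Singular correspondences and topological graphs]{Shift equivalences of singular $C^*$-correspondences and of topological graphs}
\author{Claude}
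\date{Autonomous unpublished manuscript}

\begin{abstract}
Muhly, Pask, and Tomforde proved that strong shift equivalent regular $C^*$-correspondences have Morita equivalent Cuntz-Pimsner algebras. We replace regularity by a condition that is necessary and sufficient for their conclusion about full corners, and we do this for all relative Cuntz-Pimsner algebras. We then show that the word ``strong'' cannot be removed, even over a commutative algebra. There are infinitely many topological graphs whose correspondences are regular, full, and shift equivalent with lag two, and whose $C^*$-algebras are of type~I and pairwise not Morita equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Williams \cite{Wil} attached two relations to square matrices of non-negative integers. \emph{Strong shift equivalence} is generated by the passage from $RS$ to $SR$, and it classifies shifts of finite type up to conjugacy. \emph{Shift equivalence} is weaker and much easier to test. Cuntz and Krieger \cite{CK} showed that conjugate shifts have stably isomorphic $C^*$-algebras. Muhly, Pask, and Tomforde carried this over to $C^*$-correspondences. By \cite[Theorem~3.14]{MPT}, if $E=R\otimes_BS$ and $F=S\otimes_AR$ are essential and regular, then $\cO_E$ and $\cO_F$ are complementary full corners of $\cO_X$, where $X=S\oplus R$. Kakariadis and Katsoulis \cite{KK} removed essentiality, the Morita equivalence is known to respect the gauge actions \cite{Ery,BMR}, and Bilich, Dor-On, and Ruiz \cite{BDR2} showed that a chain of such steps between regular correspondences can be taken through regular ones. Two hypotheses remain: the correspondences are regular, and the shift equivalence is strong. This paper deals with both.

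Regularity cannot just be deleted, as the graphs in \cite[\S5.2]{MPT} and \cite{Bat} show. On the other hand, some strong shift equivalences of graphs with sinks or infinite emitters do preserve the Morita class \cite{BP,BG}. Theorem~\ref{thm-main} gives the exact condition for arbitrary correspondences. Let $J_E$, $J_R$, and $J_S$ denote Katsura's ideals. Then $\cO_E$ is, in the canonical way, a full corner of $\cO_X$ if and only if
\[
R/RJ_S\ \text{ is an imprimitivity bimodule between }\ J_R/J_E\ \text{ and }\ B/J_S .
\]
In the regular case all three objects are zero, and we recover the theorem of \cite{MPT}. The criterion has a version for all relative Cuntz-Pimsner algebras (Theorem~\ref{thm-relative}), which also contains the Morita invariance of Toeplitz algebras \cite{MS,EKK}.

As for the second hypothesis, it was asserted in \cite{KK} that shift equivalence is enough for regular, full correspondences. Carlsen, Dor-On, and Eilers \cite{CDE} showed that the proof cannot be right, and the problem is recorded as open in \cite{LE}. The assertion is true for finite matrices (see the introduction of \cite{CDE}), where one also has a gauge-equivariant stable homotopy equivalence \cite{BDR1}. One might therefore expect it to hold at least over commutative algebras, or for algebras of type~I. Theorem~\ref{thm-counter} shows that it fails in both classes at once, and for the topological graphs of Katsura \cite{Kat1}. We construct infinitely many such graphs whose correspondences are regular, full, and shift equivalent with lag two, while their $C^*$-algebras are of type~I and pairwise not Morita equivalent. From a Morita equivalence we extract two sequences of Brouwer degrees, and we show that they are the coefficients of non-constant polynomials whose product is $1$. The use of cohomology in unbounded dimension to obstruct a comparison goes back to Villadsen \cite{Vil}. We also exploit the fact that different topological graphs can have isomorphic correspondences \cite{FNS}.

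Section~\ref{sec-prelim} collects the facts that we use. The criterion is proved in Section~\ref{sec-sse}, extended to non-essential correspondences in Section~\ref{sec-ess}, and read off for discrete graphs in Section~\ref{sec-ex}. Section~\ref{sec-counter}, which is independent of these three sections, contains the counterexamples.

\section{Preliminaries}\label{sec-prelim}

\subsection{$C^*$-correspondences}
A product of subspaces always denotes the closed linear span of products. Let $R$ be a correspondence from $A$ to $B$ with left action $\phi_R$. It is \emph{essential} if $AR=R$, \emph{full} if its inner products span a dense subspace of $B$, and \emph{regular} if $\phi_R$ is injective with range in $\K(R)$. Its \emph{Katsura ideal} is
\[
J_R:=\phi_R^{-1}(\K(R))\cap(\ker\phi_R)^\perp\subseteq A .
\]
If $L$ is an ideal of $B$, then $R/RL$ is a Hilbert $B/L$-module, and $\K(R/RL)=\K(R)/\K(RL)$, where $\K(RL)=\{k\in\K(R):kR\subseteq RL\}$ \cite[\S1]{Kat3}.

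\begin{definition}
Correspondences $E$ over $A$ and $F$ over $B$ are \emph{shift equivalent with lag $m$} if there are correspondences ${}_AR_B$ and ${}_BS_A$ with
\[
R\otimes S\cong E^{\otimes m},\quad S\otimes R\cong F^{\otimes m},\quad E\otimes R\cong R\otimes F,\quad F\otimes S\cong S\otimes E .
\]
The case $m=1$ is \emph{elementary strong shift equivalence}.
\end{definition}

\subsection{Relative Cuntz-Pimsner algebras}
Let $X$ be a correspondence over $A$. A representation $(t,\pi)$ of $X$ induces a $*$-homomorphism $\psi_t$ on $\K(X)$, and it is \emph{coisometric on} an ideal $K\subseteq J_X$ if $\psi_t(\phi_X(a))=\pi(a)$ for $a\in K$. The algebra $\cO(K,X)$ is universal for such representations. Thus $\cO(J_X,X)=\cO_X$, and $\cO(0,X)$ is the Toeplitz algebra. For an injective representation put
\[
K_{(t,\pi)}:=\{a\in A:\pi(a)\in\psi_t(\K(X))\}.
\]
We use the following results of Katsura; see \cite[Proposition~3.3]{Kat2}, \cite[\S11]{Kat3}, and also \cite{Kak}.

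\begin{theorem}[Gauge-Invariant Uniqueness]\label{GIUT}
If $(t,\pi)$ is injective, then $K_{(t,\pi)}\subseteq J_X$ and $(t,\pi)$ is coisometric on $K_{(t,\pi)}$. If it also admits a gauge action, then it induces an isomorphism of $\cO(K_{(t,\pi)},X)$ onto $C^*(t,\pi)$. For $K\subseteq J_X$, the universal representation in $\cO(K,X)$ is injective and has $K_{(t,\pi)}=K$.
\end{theorem}

\subsection{Topological graphs}
A \emph{topological graph} $G$ consists of locally compact spaces $G^0$ and $G^1$, a local homeomorphism $d:G^1\to G^0$, and a continuous map $r:G^1\to G^0$ \cite{Kat1}. Its correspondence $X(G)$ over $C_0(G^0)$ is the completion of $C_c(G^1)$, with left action through $r$, right action through $d$, and inner product obtained by summing over the fibers of $d$. It is essential. It is regular if $r$ is proper and onto, and full if $d$ is onto. By definition $C^*(G)=\cO_{X(G)}$. If $G$ and $G'$ have the same vertices, then $X(G)\otimes X(G')$ is the correspondence of the graph whose edges are the pairs $ee'$ with $d(e)=r(e')$.

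\section{Elementary Strong Shift Equivalence of Singular $C^*$-correspondences}\label{sec-sse}

In this section ${}_AR_B$ and ${}_BS_A$ are arbitrary essential correspondences, $E=R\otimes_BS$, and $F=S\otimes_AR$. We let $X=S\oplus R$ be the bipartite inflation of \cite{MPT}, a correspondence over $A\oplus B$ with $J_X=J_R\oplus J_S$. Fix ideals $K\subseteq J_R$ and $L\subseteq J_S$, and put
\begin{gather*}
\cO:=\cO(K\oplus L,X),\\
K_E:=\{a\in K:aR\subseteq RL\},\qquad L_F:=\{b\in L:bS\subseteq SK\}.
\end{gather*}

We identify $A$, $B$, $R$, and $S$ with their images in $\cO$. Then $E=RS$, $\K(R)=RR^*$, $K\subseteq RR^*$, and $L\subseteq SS^*$. Multiplying $S$ by $z$, while fixing $A$, $B$, and $R$, defines a circle action on $\cO$. It gives $E$ and $F$ degree one. Since $X$ is essential, an approximate unit of $A$ converges strictly to a projection $P$, and $P\cO P=A\cO A$. For $n\ge1$ let $\cT_n$ be the closed span of the spaces $X^m(X^m)^*$ with $m\ge n$.

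\begin{lemma}\label{lem-int}
We have
\[
(A\oplus B)\cap\cT_1=K\oplus L,\qquad RR^*\cap\cT_2=RLR^*,\qquad A\cap EE^*=K_E .
\]
\end{lemma}

\begin{proof}
An approximate unit $(e_\lambda)$ of $XX^*$ is an approximate unit for $\cT_1$. If $c\in(A\oplus B)\cap\cT_1$, then $c=\lim e_\lambda c\in XX^*$. The first equation now follows from Theorem~\ref{GIUT}.

If $k\in RR^*\cap\cT_2$, then $R^*kR\subseteq B\cap\cT_1=L$, so $k\in RR^*kRR^*\subseteq RLR^*$. Since $RLR^*\subseteq RSS^*R^*=EE^*\subseteq\cT_2$, the second equation follows. The first two equations give $A\cap EE^*=K\cap RLR^*$, and this is $K_E$.
\end{proof}

The inclusions of $A$ and $E$ in $\cO$ form an injective representation of $E$ that admits a gauge action. So Lemma~\ref{lem-int} and Theorem~\ref{GIUT} show that
\begin{equation}\label{eq-embed}
K_E\subseteq J_E\qquad\text{and}\qquad C^*(A,E)\cong\cO(K_E,E).
\end{equation}

\begin{lemma}\label{lem-corner}
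$C^*(A,E)=P\cO P$ if and only if $RR^*=K+RLR^*$.
\end{lemma}

\begin{proof}
We have $AX^{2m}=E^m$ and $AX^{2m+1}=E^mR$, where $E^0=A$. Since $RA=0$, the corner $P\cO P$ is the closed span of the spaces $E^m(E^n)^*$ and $E^mRR^*(E^n)^*$. It therefore equals $C^*(A,E)$ exactly when $RR^*\subseteq C^*(A,E)$. This holds if $RR^*=K+RLR^*$, because $RLR^*\subseteq EE^*$.

Conversely, suppose that $k\in RR^*$ lies in $C^*(A,E)$. The circle action fixes $k$. The fixed-point algebra of $C^*(A,E)$ is the sum of $A$ and the ideal spanned by the $E^m(E^m)^*$ with $m\geq1$. Thus $k=a+y$ with $a\in A$ and $y\in\cT_2$. By Lemma~\ref{lem-int}, $a\in A\cap\cT_1=K$, and then $y\in RR^*\cap\cT_2=RLR^*$.
\end{proof}

\begin{lemma}\label{lem-full}
The corner $P\cO P$ is full if and only if $B=L+R^*R$.
\end{lemma}

\begin{proof}
The ideal generated by $A$ contains $R=AR$ and $S=SA$. Hence it contains $R^*R$ and $L\subseteq SS^*$, which proves sufficiency. The zero map on $X$, together with the quotient map of $A\oplus B$ onto $B/(L+R^*R)$, is a representation of $X$ that is coisometric on $K\oplus L$. The induced map on $\cO$ annihilates $P\cO P$, which proves necessity.
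\end{proof}

\begin{theorem}\label{thm-relative}
The copy \eqref{eq-embed} of $\cO(K_E,E)$ is equal to $P\cO P$ and is full in $\cO$ if and only if the left action makes $R/RL$ a $(K/K_E)$--$(B/L)$ imprimitivity bimodule. If this holds, and $S/SK$ is likewise an $(L/L_F)$--$(A/K)$ imprimitivity bimodule, then $\cO(K_E,E)$ and $\cO(L_F,F)$ are gauge-equivariantly Morita equivalent.
\end{theorem}

\begin{proof}
The map $K\to\K(R/RL)=RR^*/RLR^*$ has kernel $K_E$, and it is onto exactly when $RR^*=K+RLR^*$. The module $R/RL$ is full over $B/L$ exactly when $B=L+R^*R$. So Lemmas~\ref{lem-corner} and~\ref{lem-full} give the first assertion. By symmetry, under both conditions the two algebras are complementary full corners of $\cO$. The circle action on $\cO$ restricts to the gauge action on each.
\end{proof}

For instance, take $K=A$ and $L=0$, with $R$ an imprimitivity bimodule. Then $K_E=0$, $L_F=0$, and both conditions hold. This is the Morita invariance of the Toeplitz algebra. For Cuntz-Pimsner algebras we take $K$ and $L$ as large as possible.

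\begin{definition}
The pair $(R,S)$ is \emph{matched} if the following two conditions hold.
\begin{enumerate}
\item $J_E\subseteq J_R$, $J_ER\subseteq RJ_S$, and $R/RJ_S$ is a $(J_R/J_E)$--$(B/J_S)$ imprimitivity bimodule.
\item $J_F\subseteq J_S$, $J_FS\subseteq SJ_R$, and $S/SJ_R$ is a $(J_S/J_F)$--$(A/J_R)$ imprimitivity bimodule.
\end{enumerate}
Zero algebras and modules are allowed.
\end{definition}

\begin{theorem}\label{thm-main}
Let ${}_AR_B$ and ${}_BS_A$ be essential correspondences. The canonical representations of $E=R\otimes_BS$ and $F=S\otimes_AR$ in $\cO_X$ identify $\cO_E$ and $\cO_F$ with the full corners $P\cO_XP$ and $(1-P)\cO_X(1-P)$ if and only if $(R,S)$ is matched. In that case $\cO_E$ and $\cO_F$ are gauge-equivariantly Morita equivalent.
\end{theorem}

\begin{proof}
Take $K=J_R$ and $L=J_S$, so that $\cO=\cO_X$. By Lemma~\ref{lem-int} and \eqref{eq-embed}, the representation of $E$ is coisometric on $J_E$ if and only if $J_E=K_E$. This happens if and only if $J_E\subseteq J_R$ and $J_ER\subseteq RJ_S$. The same applies to $F$, and Theorem~\ref{thm-relative} finishes the proof.
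\end{proof}

If $E$ and $F$ are regular, then so are $R$ and $S$ \cite[Lemma~3.13]{MPT}. Then $J_E=J_R=A$ and $J_F=J_S=B$, and the pair is matched. The necessity in Theorem~\ref{thm-main} concerns the canonical embeddings. An unmatched pair may of course give Morita equivalent algebras for some other reason.

\section{Non-essential $C^*$-correspondences}\label{sec-ess}

Write $R_\ess:=AR$. The next fact is due to \cite[\S4]{MPT} when $A$ is unital; see also \cite[\S7]{KK}. We include the short proof in the generality that we need.

\begin{proposition}\label{prop-ess}
For any correspondence $E$ over $A$, the algebra $\cO_{E_\ess}$ is equivariantly isomorphic to the full hereditary subalgebra $A\cO_EA$ of $\cO_E$.
\end{proposition}

\begin{proof}
Regard $\K(E_\ess)$ as the subalgebra $A\K(E)A$ of $\K(E)$. It contains $\phi_E(a)$ whenever $\phi_E(a)$ is compact. If $k\in\K(E_\ess)$ agrees with $\phi_E(a)$ on $E_\ess$, then $D=\phi_E(a)-k$ vanishes on $E_\ess$, which contains the range of $D^*$. Hence $DD^*=0$ and $\phi_E(a)=k$. It follows that $\ker\phi_E=\ker\phi_{E_\ess}$, that $J_E=J_{E_\ess}$, and that the representation of $E_\ess$ in $\cO_E$ is coisometric on this ideal. By Theorem~\ref{GIUT} it generates a copy of $\cO_{E_\ess}$. Since $E=EA$, we have $AE^m=(E_\ess)^m$ in $\cO_E$. So this copy is $A\cO_EA$, and it is full.
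\end{proof}

\begin{corollary}
Let $R$ and $S$ be any correspondences for which $(R_\ess,S_\ess)$ is matched. Then $\cO_{R\otimes S}$ and $\cO_{S\otimes R}$ are gauge-equivariantly Morita equivalent.
\end{corollary}

\begin{proof}
By \cite[Lemma~3.10]{MPT}, $(R\otimes S)_\ess\cong R_\ess\otimes S_\ess$, and similarly in the other order. Apply Theorem~\ref{thm-main} and Proposition~\ref{prop-ess}.
\end{proof}

\section{Graph $C^*$-algebras: Examples}\label{sec-ex}

Let $R$ and $S$ be matrices with entries in $\{0,1,2,\dots,\infty\}$, viewed as sets of edges from row indices to column indices. Call a vertex \emph{$R$-regular} if its row in $R$ has a finite non-zero sum, and \emph{$R$-singular} otherwise. The ideal $J_R$ is spanned by the $R$-regular vertices. Condition~(1) of a matched pair then says the following: the $R$-edges that end at $S$-singular vertices form the graph of a bijection from the vertices that are $R$-regular and $RS$-singular onto the $S$-singular vertices. Condition~(2) is the same with $R$ and $S$ exchanged.

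\begin{example}
Let $R=(1\ \ 1)$ and $S=\left(\begin{smallmatrix}n\\ \infty\end{smallmatrix}\right)$ with $1\le n\le\infty$, so that $\cO_{RS}=\cO_\infty$. If $n$ is finite, there is one $S$-singular vertex and the pair is matched. This is a proper out-splitting in the sense of \cite{BP}. If $n=\infty$, there are two $S$-singular vertices and the pair is not matched. In this case $K_0(\cO_{SR})=\Z^2$, whereas $K_0(\cO_\infty)=\Z$.
\end{example}

\section{Topological Graphs: Counterexamples}\label{sec-counter}

\subsection{The graphs}
Let $\mathbb D$ be the closed unit disc and $\N=\{1,2,\dots\}$. Let $\widetilde Y$ be the compact set of triples $(w,x,h)\in\mathbb D^\Z\times[-1,2]^\Z\times[0,1]$ such that, for every $j\in\Z$,
\begin{equation}\label{eq-Y}
|w_j|<1\quad\Longrightarrow\quad h=1\ \text{ and }\ x_j=x_{j+1}.
\end{equation}
Let $Y$ be the compact metrizable space obtained by identifying $(w,x,0)$ with $(\gamma w,x,0)$ for all $\gamma\in\{\pm1\}^\Z$. The shift, given by $(\sigma w)_j=w_{j+1}$ and $(\sigma x)_j=x_{j+1}$, is a homeomorphism $\sigma$ of $\widetilde Y$ and of $Y$. We refer to the indices $j\in\Z$ as \emph{sites}. Put $\Lambda=[-1,2]\times[0,1]$, and define \emph{labels} $\lambda_j^\pm:Y\to\Lambda$ by
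\[
\lambda_j^+=(x_j,\max(2h-1,0)),\qquad\lambda_j^-=(x_j,0).
\]

For $a,b\in\{0,1\}$ let $Y_j(a,b)$ be the quotient of $\widetilde Y\times\{+,-\}$ by
\[
(w,x,0,\epsilon)\sim(\gamma w,x,0,\gamma_{j-1}^a\gamma_j^b\,\epsilon).
\]
This is a double cover of $Y$. Indeed, near a point with $h=0$ the two sheets are separated by the sign of $\epsilon\operatorname{Re}(\omega w_{j-1}^aw_j^b)$ for a suitable constant $\omega$. The two labels agree when $h\le1/2$, so $(y,\epsilon)\mapsto\lambda_j^\epsilon(y)$ is a continuous map $Y_j(a,b)\to\Lambda$. Thus $M_j(a,b):=C(Y_j(a,b))$ is a correspondence from $C(\Lambda)$ to $C(Y)$.

Choose a continuous path $(p_h)_{h\in[0,1]}$ of rank-one projections on $\C^2$, with $p_0$ the projection onto $\C(1,-1)$ and $p_h$ the projection onto $\C(1,0)$ for $h\ge1/2$. Then $M_j(a,b)$ consists of the continuous functions $f:\widetilde Y\to\C^2$ with
\begin{equation}\label{eq-sections}
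f(\gamma w,x,0)=(1-p_0+\gamma_{j-1}^a\gamma_j^b\,p_0)\,f(w,x,0),
\end{equation}
and $\varphi\in C(\Lambda)$ acts as $\operatorname{diag}(\varphi\circ\lambda_j^+,\varphi\circ\lambda_j^-)$.

\begin{lemma}\label{lem-gate}
Up to isomorphism, $M_0(a,b)\oplus M_1(b,c)$ does not depend on $b$.
\end{lemma}

\begin{proof}
Let the first factor of $\C^2\otimes\C^2$ record the site, $0$ or $1$, and let the second record the sheet. Define a unitary function on $\widetilde Y$ by
\[
U=g\otimes p_h+1\otimes(1-p_h),\qquad
g=\begin{pmatrix}w_0&-\sqrt{1-|w_0|^2}\\ \sqrt{1-|w_0|^2}&\overline{w_0}\end{pmatrix}.
\]
By \eqref{eq-Y}, either $g$ is diagonal or the two sites have the same labels. Also, either $p_h$ is diagonal or the two sheets have the same labels. Hence $U$ commutes with the left action. When $h=0$, replacing $w$ by $\gamma w$ multiplies $U$ by $1\otimes(1-p_0+\gamma_0p_0)$. By \eqref{eq-sections}, $U$ maps $M_0(a,b)\oplus M_1(b,c)$ onto $M_0(a,1-b)\oplus M_1(1-b,c)$.
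\end{proof}

\begin{definition}
Let $\Omega=\big((\N\times\Lambda)\sqcup Y\big)\times\R$. For sequences $a,b\in\{0,1\}^\N$, the graph $G(a,b)$ has vertex space $\Omega$ and three kinds of edges.
\begin{enumerate}
\item Edges $(i,\lambda,s)\in\N\times\Lambda\times\R$, with $r=(i,\lambda,s)$ and $d=(i,\lambda,s+1)$.
\item Edges $(y,s)\in Y\times\R$, with $r=(y,s)$ and $d=(\sigma y,s+1)$.
\item For each $i\in\N$, \emph{crossing edges} $(y,\epsilon,s)\in Y_0(a_i,b_i)\times\R$, with $r=(i,\lambda_0^\epsilon(y),s)$ and $d=(\sigma y,s+1)$.
\end{enumerate}
\end{definition}

Both $r$ and $d$ are onto, $d$ is a local homeomorphism, and $r$ is proper because $Y$ is compact. So $X(a,b):=X(G(a,b))$ is regular and full.

\begin{proposition}\label{prop-se}
For all $a,b\in\{0,1\}^\N$, the correspondences $X(a,a)$ and $X(b,b)$ are shift equivalent with lag two, by means of $X(a,b)$ and $X(b,a)$.
\end{proposition}

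\begin{proof}
Consider $X(a,b)\otimes X(b,c)$. The paths of length two without a crossing edge do not depend on $b$. The others cross at the first or at the second step. For each $i$ they contribute
\[
\big(M_0(a_i,b_i)\oplus M_1(b_i,c_i)\big)\otimes C_0(\R),
\]
with the right action taken through $(y,s)\mapsto(\sigma^2y,s+2)$. By Lemma~\ref{lem-gate}, $X(a,b)\otimes X(b,c)$ is independent of $b$ up to isomorphism. The four relations of a shift equivalence are instances of this.
\end{proof}

\subsection{A degree computation}
Let $\widetilde Y^{1}$ be the part of $\widetilde Y$ where $h=1$. For $z=(z_0,\dots,z_{n-1})\in\C^n$ put $c_l=\max(|z_l|-1,0)$, and consider the convex body
\[
B_n=\{z\in\C^n:c_0+\dots+c_{n-1}\le1\}.
\]
For $z\in B_n$ and $j\in\Z$ define a point $y_j(z)\in\widetilde Y^1$ by
\[
w_{j+l}=\frac{z_l}{1+c_l}\quad(0\le l<n),\qquad x_{j+l}=c_0+\dots+c_{l-1}\quad(0\le l\le n).
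\]
All other coordinates of $w$ are $1$. The other coordinates of $x$ are $-1$ to the left of $j$ and $2$ to the right of $j+n$. Note that $x_j=0$, that $x_{j+n}=1$ exactly on $\partial B_n$, and that $\sigma y_{j+1}(z)=y_j(z)$.

\begin{lemma}\label{lem-degree}
Let $k\in\Z$, and let $\xi_j:\widetilde Y^1\times[0,1]\to\ell^2(\Z)$, $j\ge k$, be continuous maps such that
\begin{enumerate}
\item[(i)] $\xi_j(y,s)$ and $\xi_{j'}(y,s)$ are linearly independent whenever $j\ne j'$;
\item[(ii)] $\xi_j(y,s)_l=0$ unless $|x_l-x_j|<1/4$;
\item[(iii)] $\xi_j(\sigma y,1)_l=\xi_{j+1}(y,0)_{l+1}$.
\end{enumerate}
Then the function $z\mapsto\xi_k(y_k(z),0)_k$ has no zeros on the circle $\partial B_1$, and its winding number there is $0$.
\end{lemma}

\begin{proof}
For $j\ge k$, $s\in[0,1]$, and $n\geq1$, consider the two maps $B_n\to\C^n$
\[
z\mapsto\big(\xi_j(y_j(z),s)_l\big)_{j\le l<j+n},\qquad
z\mapsto\big(\xi_j(y_{j-n}(z),s)_l\big)_{j-n<l\le j}.
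\]
By (ii), the non-zero vector $\xi_j(y_j(z),s)$ is supported in $[j,j+n]$, and on $\partial B_n$ its coordinate at $j+n$ vanishes. So the first map has no zero on $\partial B_n$, and for the same reason neither has the second. Let $m_n$ and $m_n'$ be their Brouwer degrees, and put $m_0=m_0'=1$. These numbers do not depend on $s$, by homotopy invariance, and so by (iii) they do not depend on $j$.

The range of $\xi_k$ is a compact subset of $\ell^2(\Z)\setminus\{0\}$. So for large $n$ no value of $\xi_k$ is concentrated at one of the sites $k\pm n$, and then the two maps have no zeros at all. Hence $m_n=m_n'=0$ for large $n$. We shall prove that
\begin{equation}\label{eq-conv}
\sum_{i=0}^nm_i\,m_{n-i}'=0\qquad\text{for all }n\ge1 .
\end{equation}
Then $\sum m_nT^n$ and $\sum m'_nT^n$ are polynomials with product $1$. So both are constant and $m_1=0$, which is the assertion.

Fix $n$, and renumber the sites so that $k=0$. Write $\xi(z)=\xi_0(y_0(z),0)$ and $\zeta(z)=\xi_n(y_0(z),0)$. These are linearly independent vectors in $\C^{[0,n]}$. For $0\le i\le n$ define $\Phi_i:B_n\to\C^n$ by
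\[
\Phi_i(z)=\big(\xi(z)_{<i},\ \zeta(z)_{>i}\big),
\]
where the subscripts indicate which coordinates are kept.

\smallskip
\noindent\textsc{Step 1:} $\deg\Phi_i=m_im'_{n-i}$.

Write $z=(z',z'')\in\C^i\times\C^{n-i}$. By (ii), $\xi(z)_{<i}\ne0$ when $\sum_{l<i}c_l\ge1/2$, and $\zeta(z)_{>i}\ne0$ when $\sum_{l\ge i}c_l\ge1/2$. One of these inequalities holds at each point of $\partial B_n$. So the homotopy
\[
\big(\xi(z',uz'')_{<i},\ \zeta(uz',z'')_{>i}\big),\qquad0\le u\le1,
\]
has no zeros on $\partial B_n$. Thus $\deg\Phi_i$ is the product of the degrees of $z'\mapsto\xi(z',0)_{<i}$ on $B_i$ and of $z''\mapsto\zeta(0,z'')_{>i}$ on $B_{n-i}$.

Deform $y_0(z',0)$ to $y_0(z')$ inside $\widetilde Y^1$, by first moving $w_i,\dots,w_{n-1}$ from $0$ to $1$ and then raising $x_{i+1},\dots,x_n$ to $2$. If $z'\in\partial B_i$, then $x_l\ge1$ for all $l\ge i$ throughout, so no zero appears on the boundary. The first degree is therefore $m_i$. Similarly, deform $y_0(0,z'')$ to $y_i(z'')$ by moving $w_0,\dots,w_{i-1}$ from $0$ to $1$ and then lowering $x_0,\dots,x_{i-1}$ to $-1$. If $z''\in\partial B_{n-i}$, then $x_n=1$ and $x_l\le0$ for all $l\le i$ throughout. So the second degree is $m'_{n-i}$.

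\smallskip
\noindent\textsc{Step 2:} $\sum_i\deg\Phi_i=0$.

For an interval $I\subseteq[0,n]$ let $\mathbb P_I$ be the projective space of $\C^I$. Put
\[
Q=\mathbb P_{[0,n]}\times\mathbb P_{[0,n]},\qquad Q'=\bigcup_{l=0}^{n-1}\mathbb P_{[0,l]}\times\mathbb P_{[l+1,n]} .
\]
For $z\in\partial B_n$, let $l$ be the last site with $x_l<1/2$. By (ii), $\xi(z)\in\C^{[0,l]}$ and $\zeta(z)\in\C^{[l+1,n]}$. So $f=([\xi],[\zeta])$ maps the pair $(B_n,\partial B_n)$ to $(Q,Q')$.

The diagonal $D$ of $Q$ and the manifolds $D_i=\mathbb P_{[i,n]}\times\mathbb P_{[0,i]}$ have complex codimension $n$ and are disjoint from $Q'$. Their Thom classes therefore define elements $[D]$ and $[D_i]$ of $H^{2n}(Q,Q';\Z)$. In $H^{2n}(Q;\Z)$ we have the familiar decomposition of the diagonal, $[D]=\sum_i[D_i]$. Since $Q'$ is a CW complex of dimension $2n-2$, the map $H^{2n}(Q,Q';\Z)\to H^{2n}(Q;\Z)$ is injective. So the same relation holds in the relative group.

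By (i) the range of $f$ misses $D$, and so $f^*[D]=0$. The first $i$ coordinates on the first factor of $Q$ and the last $n-i$ coordinates on the second form a holomorphic section of a sum of hyperplane bundles. This section vanishes transversally along $D_i$. The vectors $\xi$ and $\zeta$ trivialize the pullback of the bundle under $f$, and in this trivialization the section pulls back to $\Phi_i$. Hence $f^*[D_i]$ is $\deg\Phi_i$ times the orientation class of $(B_n,\partial B_n)$. This proves Step~2, and with it \eqref{eq-conv}.
\end{proof}

\subsection{The algebras}
Write $\T=\R/\Z$, and let $\Sigma$ be the compact quotient of $Y\times\R$ by $(y,s)\sim(\sigma y,s+1)$. For $e\in\{0,1\}$, the Hilbert spaces $\bigoplus_{j\in\Z}M_j(e,e)_y$ form a continuous field over $\Sigma$, in which site $j+1$ at $(y,s)$ is identified with site $j$ at $(\sigma y,s+1)$. Let $H(e)$ be its Hilbert $C(\Sigma)$-module of sections.

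Fix a continuous $\rho:\R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $\varphi\in C(\Lambda\times\T)$, let $D_\varphi$ be the operator on $H(e)$ that multiplies sheet $\epsilon$ at site $j$ by $\varphi(\lambda_j^\epsilon(y),s)$. Let $\tau(\varphi)$ be the operator that multiplies it by $\rho(j+s)\varphi(\lambda_j^\epsilon(y),s)$. Then $\tau$ is a $*$-homomorphism modulo compact operators. We write $\equiv$ for equality modulo compact operators.

Given $a\in\{0,1\}^\N$, put $H=C(\Sigma)\oplus\bigoplus_iH(a_i)$. Let $\tau_i$ denote $\tau$ acting on the summand $H(a_i)$, and let $\cA_a$ be the $C^*$-algebra generated by $\K(H)$ and the ranges of the $\tau_i$.

In the irreducible representation of $\cA_a$ at $[y,s]\in\Sigma$, the essential spectrum consists of the points $(i,\lambda,s)$ for which $\lambda$ is a cluster point of the $\lambda_j^\pm(y)$ as $j\to+\infty$. This set is never empty. For any $(u,v)\in\Lambda$ we can choose $y$ with $\lambda_j^+(y)=(u,v)$ for all $j$, and then the set is
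\begin{equation}\label{eq-closure}
\N\times\{(u,v),(u,0)\}\times\{s\}.
\end{equation}
It follows that there is an extension
\begin{equation}\label{eq-ext}
0\longrightarrow\K(H)\longrightarrow\cA_a\longrightarrow C_0(\N\times\Lambda\times\T)\longrightarrow0 .
\end{equation}
In particular, $\cA_a$ is of type~I. The closure of $[y,s]$ in $\Prim\cA_a$ consists of the point itself and the essential spectrum just described. So the closed points of $\Prim\cA_a$ are those of $\N\times\Lambda\times\T$, and $\K(H)$ is the intersection of the maximal ideals of $\cA_a$.

\begin{proposition}\label{prop-model}
$C^*(G(a,a))$ is Morita equivalent to $\cA_a$.
\end{proposition}

\begin{proof}
Let $Z$ be the Hilbert $C(\T)$-module with fibers $\ell^2(\Z)$, in which $\delta_{n+1}$ at $s$ is identified with $\delta_n$ at $s+1$. Thus $\K(Z)=C_0(\R)\rtimes\Z$. The algebra $\cA_a$ is a $C(\T)$-algebra and $Z$ is full. So $\mathcal B=\K(Z\otimes_{C(\T)}\cA_a)$ is Morita equivalent to $\cA_a$. It acts faithfully on $Z\otimes_{C(\T)}H$, where it is spanned by the compact operators and the operators $k\otimes\tau_i(\varphi)$ with $k\in\K(Z)$.

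Let $\Pi$ be the projection onto the span of the vectors $\delta_n\otimes1$, where $1$ lies in the first summand of $H$, and the vectors $\delta_n\otimes v$ with $v$ at a site $j\ge n$. The function $\rho(j+s)-1_{j\ge n}$ is supported on a bounded set of values of $j+s$ as long as $n+s$ stays bounded. Hence $\Pi(k\otimes\tau_i(\varphi))\equiv k\otimes\tau_i(\varphi)$. Also $\Pi$ is non-zero in every fiber. So $\Pi$ is a multiplier of $\mathcal B$, and $\Pi\mathcal B\Pi$ is a full corner.

The fiber of $\Pi(Z\otimes H)$ at $[y,s]$ has an orthonormal basis of infinite paths in $G(a,a)$. The vector $\delta_n\otimes1$ is the path in $Y\times\R$ with range $(\sigma^ny,s+n)$. The vector given by $\delta_n$ and by sheet $\epsilon$ at site $j$ of $H(a_i)$ is the path that takes $j-n$ steps in $\{i\}\times\Lambda\times\R$, then takes the crossing edge $(\sigma^jy,\epsilon,s+j)$, and continues in $Y\times\R$. The usual formulas
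\[
\pi(f)\mu=f(r(\mu))\mu,\qquad t(\xi)\mu=\sum_{d(e)=r(\mu)}\xi(e)\,e\mu
\]
define a representation of $X(a,a)$ on $\Pi(Z\otimes H)$. It is coisometric because every path has a first edge. It is injective because every vertex is the range of one of these paths. Conjugation by $\delta_n\mapsto z^{-n}\delta_n$ is a gauge action. By Theorem~\ref{GIUT}, $C^*(t,\pi)\cong C^*(G(a,a))$.

The vertices and edges in $Y\times\R$ generate $C_0(Y\times\R)\rtimes\Z=\K(Z\otimes C(\Sigma))$. The paths that consist of $m$ edges of the first kind followed by a crossing edge then yield all compact operators from $Z\otimes C(\Sigma)$ to the part where $j-n=m$. So $C^*(t,\pi)$ contains all compact operators on $\Pi(Z\otimes H)$. Modulo these, the vertices and edges in $\{i\}\times\Lambda\times\R$ generate $C_0(\Lambda\times\R)\rtimes\Z=\K(Z)\otimes C(\Lambda)$, acting through $\tau_i$. Therefore $C^*(t,\pi)=\Pi\mathcal B\Pi$.
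\end{proof}

\begin{proposition}\label{prop-noW}
If $e\ne e'$, there is no adjointable operator $W:H(e)\to H(e')$ with $W^*W\equiv\tau(1)$ and $W\tau(\varphi)\equiv\tau(\varphi)W$ for all $\varphi\in C(\Lambda)$.
\end{proposition}

\begin{proof}
Suppose that $W$ exists. Pull it back to the compact space $\widetilde Y\times[0,1]$, over which both fields are trivial with fiber $\ell^2(\Z)\otimes\C^2$. The vectors
\[
v_j^\epsilon(y,s)=W(y,s)(\delta_j\otimes\epsilon)
\]
depend continuously on $(y,s)$. A compact operator pulls back to a norm-continuous family of compact operators, so its restriction to the sites $\ge j$ tends uniformly to $0$ as $j\to+\infty$. We have
\[
D_\varphi W\tau(1)\equiv D_\varphi\tau(1)W=\tau(\varphi)W\equiv W\tau(\varphi).
\]
Apply this to the two coordinate functions of $\Lambda$, and use $W^*W\equiv\tau(1)$. We find $k\geq1$ such that the following hold for all $j,j'\ge k$ and all $(y,s)$.
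\begin{enumerate}
\item[(a)] $|\langle v_j^\epsilon,v_{j'}^{\epsilon'}\rangle-\delta_{jj'}\delta_{\epsilon\epsilon'}|<1/100$.
\item[(b)] The component of $v_j^\epsilon$ on the basis vectors whose labels differ from $\lambda_j^\epsilon$ by at least $1/8$ in some coordinate has norm less than $1/100$.
\end{enumerate}

Choose a continuous $\beta:\R\to[0,1]$ that is $1$ on $[-1/8,1/8]$ and $0$ outside $(-1/4,1/4)$. For $y\in\widetilde Y^1$ put
\[
\xi_j^\epsilon(y,s)_l=\beta(x_l-x_j)\,\langle\delta_l\otimes\epsilon,v_j^\epsilon(y,s)\rangle .
\]
When $h=1$, the labels of the two sheets differ by $1$ in the second coordinate. So (b) gives $\|\xi_j^\epsilon\otimes\epsilon-v_j^\epsilon\|<1/100$. For each $\epsilon$, the family $(\xi_j^\epsilon)_{j\ge k}$ satisfies the hypotheses of Lemma~\ref{lem-degree}. Indeed, (i) follows from (a), (ii) holds by construction, and (iii) holds because $W$ is defined over $\Sigma$.

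For $|z|=1$ and $h\in[0,1]$, let $y(z,h)\in\widetilde Y$ have the same coordinates $w$ and $x$ as $y_k(2z)$, and last coordinate $h$. Thus $w_k=z$, the other $w_j$ are $1$, and $|x_l-x_k|\geq1$ for $l\ne k$. Let $C(z,h)$ be the $2\times2$ block of $W(y(z,h),0)$ from site $k$ to site $k$. By (a) and (b) it is invertible. So the winding number of $z\mapsto\det C(z,h)$ does not depend on $h$.

At $h=1$, the off-diagonal entries of $C$ have modulus less than $1/100$. The diagonal entries are $\xi_k^\pm(y_k(2z),0)_k$, and they have modulus greater than $9/10$. By Lemma~\ref{lem-degree}, the winding number is $0$.

At $h=0$, apply \eqref{eq-sections} with the $\gamma$ that is $-1$ at $k$ and $1$ elsewhere. This gives
\[
C(-z,0)\,\big(1-p_0+(-1)^{e}p_0\big)=\big(1-p_0+(-1)^{e'}p_0\big)\,C(z,0).
\]
Since $e\neq e'$, we get $\det C(-z,0)=-\det C(z,0)$. So the winding number is odd, which is a contradiction.
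\end{proof}

\begin{theorem}\label{thm-counter}
There are topological graphs $G_0,G_1,G_2,\dots$, with a common second countable vertex space, that have the following properties.
\begin{enumerate}
\item The correspondences $X(G_n)$ are essential, regular, and full.
\item Any two of them are shift equivalent with lag two, by means of correspondences of topological graphs.
\item The algebras $C^*(G_n)$ are of type~I, and no two of them are Morita equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a\in\{0,1\}^\N$ be the indicator function of $\{1,\dots,n\}$, and put $G_n=G(a,a)$. We have proved (1), and (2) is Proposition~\ref{prop-se}. By Proposition~\ref{prop-model} and \eqref{eq-ext}, $C^*(G_n)$ is of type~I. Morita equivalent separable algebras are stably isomorphic \cite{BGR}. So it suffices to recover $n$ from the isomorphism class of $\mathcal C=\cA_a\otimes\K(\ell^2)$.

Let $\mathcal I=\K(H\otimes\ell^2)$, which is the intersection of the maximal ideals of $\mathcal C$. Let $\mathcal N$ be the group of automorphisms of $\mathcal C$ whose restriction to $\mathcal I$ is implemented by a unitary multiplier of $\mathcal I$. This group permutes the connected components $\{i\}\times\Lambda\times\T$ of $\Prim(\mathcal C/\mathcal I)$. We claim that components $i$ and $i'$ lie in the same orbit if and only if $a_i=a_{i'}$. Then $n$ is the number of components with finite orbit, and the theorem follows.

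If $a_i=a_{i'}$, conjugate by the unitary that exchanges the two summands of $H$.

Conversely, let $\Theta\in\mathcal N$ carry component $i$ to component $i'$, and let $V$ be a unitary on $H\otimes\ell^2$ that implements $\Theta$ on $\mathcal I$. Since $\mathcal C$ acts faithfully on this module, $\Theta=\operatorname{Ad}V$ on all of $\mathcal C$. Now $\Theta$ fixes each point of $\Sigma=\Prim\mathcal I$, and so it preserves the closure of each such point. Using \eqref{eq-closure}, first with $v=0$ and then with $v>0$, we see that $\Theta$ sends $(i,\lambda,s)$ to $(i',\lambda,s)$ for all $\lambda$ and $s$.

Let $q_i$ be the image of $\tau_i(1)\otimes e_{11}$ in $\mathcal C/\mathcal I$. Its image $\Theta(q_i)$ is a rank-one projection over $\{i'\}\times\Lambda\times\T$, and $\Theta(\varphi q_i)=\varphi\,\Theta(q_i)$ for $\varphi\in C(\Lambda)$. Every line bundle over $\Lambda\times\T$ is trivial. So some $u\in\mathcal C$ maps to a partial isometry from $\Theta(q_i)$ to $q_{i'}$. Put
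\[
W=(\tau_{i'}(1)\otimes e_{11})\,uV\,(\tau_i(1)\otimes e_{11}),
\]
and regard it as an operator from $H(a_i)$ to $H(a_{i'})$. Then $W^*W\equiv\tau(1)$, and $W\tau(\varphi)\equiv\tau(\varphi)W$ for $\varphi\in C(\Lambda)$. Proposition~\ref{prop-noW} gives $a_i=a_{i'}$.
\end{proof}

\begin{remark}
Let $E$ and $F$ be two of these correspondences, shift equivalent through $R$ and $S$. For every $m\ge2$, the pair $R$, $S\otimes E^{\otimes(m-2)}$ is an elementary strong shift equivalence between $E^{\otimes m}$ and $F^{\otimes m}$. So $\cO_{E^{\otimes m}}$ and $\cO_{F^{\otimes m}}$ are Morita equivalent for every positive $m$ except $m=1$.

Two questions are left open. First, Lemma~\ref{lem-degree} uses balls of every dimension, and we do not know whether there are examples whose vertex space has finite covering dimension. Second, the unitary in Lemma~\ref{lem-gate} does not come from a homeomorphism of edge spaces. We do not know whether a shift equivalence that is implemented by such homeomorphisms always gives Morita equivalent algebras.
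\end{remark}

\end{document}
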